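\documentclass[12pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of controllability by localized and degenerate forces
for the incompressible Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nersesyan and Rissel proved that the Navier--Stokes system on the
two-dimensional torus is globally approximately controllable by a localized
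force built from finitely many universal profiles. We give a short proof of
their theorem, with a closed formula for the control. Two curl-free forces
carry the fluid once around a long closed geodesic. Seen from the fluid, a
fixed bump function then sweeps across the torus, and modulating its amplitude
changes the velocity approximately by a convolution with that bump. The control
is therefore found by dividing Fourier coefficients. It takes its values in a
fixed four-dimensional space.
\end{abstract}

\noindent\textbf{Keywords:} Navier--Stokes equations, approximate
controllability, localized controls, Galilean invariance, moving controls

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A device that stirs a fluid occupies little space and has few adjustable
parameters. It is natural to ask whether such a device can nevertheless bring
the flow from an arbitrary state close to any other. For viscous fluids on
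$\T^2=\R^2/2\pi\Z^2$, a theorem of this kind is due to Nersesyan and
Rissel~\cite{NR}. The purpose of this article is to derive it from a change of
reference frame and one energy estimate. The only result about the
Navier--Stokes system taken from the literature is its classical well-posedness
in two dimensions.

The geometric setting is that of \cite{NR}. The control region is an open set
$\Omega\subset\T^2$ containing two closed curves $\mathcal C_1,\mathcal C_2$,
called cuts, whose union has a simply-connected complement. In addition, an
arbitrarily small nonempty open set $\omega\subset\Omega$ is fixed.

\subsection{The controllability problem}

Given a viscosity $\nu>0$, a time $T>0$, and a body force $f$, the velocity $u$
and the pressure $p$ satisfy in $\T^2\times(0,T)$ the system
\begin{equation}\label{eq:NS}
\partial_t u-\nu\Delta u+(u\cdot\nabla)u+\nabla p=f+\xi,\qquad
\nabla\cdot u=0,\qquad u(\cdot,0)=u_0 .
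\end{equation}
The task is to bring $u(\cdot,T)$ close to a target $u_1$ by a control of the
form
\begin{equation}\label{eq:form}
\xi(x,t)=\sum_{l=1}^{N}\gamma_l(t)\,\vartheta_l\bigl(x,\sigma(T-t)\bigr)
+\sum_{l=N+1}^{N+4}\gamma_l(t)\,\vartheta_l(x).
\end{equation}
Only the number $\sigma>T^{-1}$ and the scalar functions $\gamma_l$ may depend
on the data, and $\gamma_1,\dots,\gamma_N$ have to vanish for
$t\le T-\sigma^{-1}$. The profiles
\[
\vartheta_1,\dots,\vartheta_N\colon\T^2\times[0,1]\to\R^2,\qquad
\vartheta_{N+1},\dots,\vartheta_{N+4}\colon\T^2\to\R^2
\]
are to be constructed beforehand, subject to
\begin{equation}\label{eq:supports}
\supp(\vartheta_l)\subset
\begin{cases}
\omega\times(0,1), & l\le N,\\
\omega, & l=N+1,\ N+2,\\
\Omega, & l=N+3,\ N+4.
\end{cases}
\end{equation}

\subsection{Notations}

The torus carries the Lebesgue measure of total mass one, which is also used for
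convolutions and for the Fourier coefficients
$\widehat g(k)=\int_{\T^2}g(x)e^{-ik\cdot x}\dd x$. The standard basis of $\R^2$
is $e_1,e_2$. For $m\in\N_0=\N\cup\{0\}$, the Sobolev space
$H^m=H^m(\T^2;\R^2)$ has the norm
\[
\|g\|_m^2=\sum_{k\in\Z^2}(1+|k|^2)^m|\widehat g(k)|^2
\]
and the inner product $\langle\cdot,\cdot\rangle_m$. The same symbols are used
for matrix fields. The divergence-free fields, of any average, form the subspace
$V^m\subset H^m$. The Leray projector $P$ is the orthogonal projection of $H^m$
onto $V^m$. It fixes constants, annihilates gradients of periodic functions, and
commutes with translations. For a compact interval $I$, we set
\[
\X^m(I)=C(I;V^m)\cap L^2(I;V^{m+1}).
\]

\subsection{Main result}

For $N\ge4$, the following statement is \cite[Theorem 1.1]{NR}.

\begin{thrm}\label{thm:main}
Let $N\ge2$. One can explicitly construct smooth profiles
$\vartheta_1,\dots,\vartheta_{N+4}$, which satisfy \eqref{eq:supports} and
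depend only on $\Omega$ and $\omega$, with the following property. For all
\[
r\in\N_0,\qquad T,\nu,\varepsilon>0,\qquad u_0,u_1\in V^r,\qquad
f\in L^2((0,T);H^{r+2}),
\]
there are $\sigma>T^{-1}$ and $\gamma_1,\dots,\gamma_{N+4}\in L^2((0,T);\R)$,
vanishing for $t\le T-\sigma^{-1}$, such that the solution $u\in\X^r([0,T])$ of
\eqref{eq:NS} with the control \eqref{eq:form} obeys
\[
\|u(\cdot,T)-u_1\|_r<\varepsilon .
\]
Furthermore, explicit formulas determine $\gamma_{N+1},\dots,\gamma_{N+4}$ once
$\gamma_1,\dots,\gamma_N$ and $\sigma$ are known.
\end{thrm}

As in \cite{NR}, constructing the profiles is part of the proof. The ones
obtained here differ from the transported Fourier modes of that article.

\begin{rmrk}\label{rem:more}
The proof gives somewhat more. All coefficients are smooth, and the last four
depend only on $\sigma$ and $T$; see \eqref{eq:gammas}. Moreover, the time
dependence of the profiles is never used: the control \eqref{eq:control} is a
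linear combination of four fixed stationary vector fields.
\end{rmrk}

\subsection{Methodology}

The argument consists of three observations.
\begin{itemize}
\item Modulo a pressure gradient, every constant force can be exerted from
within $\Omega$. A spatially constant force only translates the fluid. In the
frame that follows this translation, the Navier--Stokes system keeps its form,
while a fixed actuator $\chi(x)$ becomes a moving one, $\chi(x-Y(t))$. The path
$Y$ is at our disposal.
\item A force acting for a very short time changes the velocity approximately by
the Leray projection of its time integral.
\item If $Y$ fills the torus evenly and the actuator has the amplitude
$\rho(Y)$, this time integral is close to $\rho*\chi$. When no Fourier
coefficient of $\chi$ vanishes, every trigonometric polynomial is such a
convolution.
\end{itemize}

Two ideas come from \cite{NR}. One is to translate the torus by curl-free forces
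supported near the cuts, which is an instance of Coron's return method
\cite{Coron92,Coron96}. The other is to act only during a short final time
interval. In \cite{NR}, the translations serve to localize low mode controls.
These controls are produced by a second drift, through saturation, observable
families, and duality, and are later converted from vorticity to velocity
controls. The point of the present proof is that the translations alone generate
all frequencies. Hence the second drift, the linear controllability problem, the
localization procedure, and the vorticity formulation with its corrections of
averages can all be omitted. No statement from \cite{NR} is used.

\subsection{Related literature}

Global controllability by localized forces with infinitely many degrees of
freedom goes back to Coron \cite{Coron96} and, on closed surfaces, to Coron and
Fursikov \cite{CF}. Finitely many Fourier modes acting on the whole torus were
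shown to suffice by Agrachev and Sarychev \cite{AS}, and Nersesyan \cite{N21}
later gave a proof of such a result through a linear test. Agrachev
\cite[Section 7]{A} asked for controls that are finite-dimensional and localized
at once, and this question motivated \cite{NR}.

Transported Fourier modes were subsequently applied to the Boussinesq system in
\cite{NR2}. For that system, Rissel \cite{R} obtained finite-dimensional
controls in an arbitrary open set, using a specially designed reference solution
of the Euler equations. Two very recent preprints announce approximate
controllability by finite-dimensional localized forces for the Navier--Stokes
equations \cite{P1} and by two localized controls for planar
magnetohydrodynamics \cite{P2}. We did not have access to their full texts.
Thus we cannot compare their proofs with ours, and we claim no priority for the
stationarity of the profiles in Remark~\ref{rem:more}. Our argument needs the
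cuts and our profiles are not divergence-free, so Agrachev's question for an
arbitrary open set is not addressed here.

Taken one by one, the tools used below are known. The completeness of the
translates of a function with nonvanishing Fourier coefficients is the
elementary periodic case of Wiener's theorem \cite{W}. Exchanging a transport
term for a motion of the actuator is familiar from linear control theory; see
Martin, Rosier, and Rouchon \cite{MRR} and Chaves-Silva, Rosier, and Zuazua
\cite{CRZ}. Castro and Zuazua \cite{CZ} used, for the heat equation, that a
rapidly moving actuator imitates a distributed one. Short-time limits like
Lemma~\ref{lem:impulse} are a standard step in geometric control; see, e.g.,
\cite{GHM}. Our contribution is to combine these tools into a proof of
Theorem~\ref{thm:main}.

\subsection{Organization of this article}

Section~\ref{sec:profiles} provides the profiles and an averaging lemma.
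Section~\ref{sec:NS} treats the change of frame and the effect of short
impulses. The control is written down and verified in Section~\ref{sec:proof}.

\section{Translates of a single bump: localized profiles}\label{sec:profiles}

\subsection{Constant forces modulo gradients}

The assumption on the cuts enters only through the following standard argument.

\begin{lmm}\label{lem:cuts}
There are $\Lambda_1,\Lambda_2\in C^\infty(\T^2;\R^2)$, supported in $\Omega$,
with $P\Lambda_j=e_j$ for $j=1,2$.
\end{lmm}

\begin{proof}
The open set $U=\T^2\setminus(\mathcal C_1\cup\mathcal C_2)$ is
simply-connected, so the covering map $\R^2\to\T^2$ has a smooth section
$(X_1,X_2)\colon U\to\R^2$. It satisfies $\nabla X_j=e_j$. Take
$\kappa\in C_0^\infty(U)$ equal to $1$ near the compact set
$\T^2\setminus\Omega\subset U$. Extended by zero, $\kappa X_j$ is a smooth
function on $\T^2$, and
\[
\Lambda_j=e_j-\nabla(\kappa X_j)
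\]
has both properties.
\end{proof}

\subsection{A bump containing all frequencies}

\begin{lmm}\label{lem:bump}
There is $\chi\in C^\infty(\T^2;\R)$, supported in $\omega$, with
$\widehat\chi(k)\ne0$ for all $k\in\Z^2$.
\end{lmm}

\begin{proof}
Translations preserve $|\widehat\chi(k)|$, so we may assume $0\in\omega$. Let
$\beta\in C^\infty(\T^2;\R)$ be even, not identically zero, and supported so
close to $0$ that $\supp(\beta*\beta)\subset\omega$. Put
\[
\chi(x)=(\beta*\beta)(x)\sum_{\ell\in\Z^2}e^{-|\ell|^2}\cos(\ell\cdot x).
\]
The Fourier coefficients of $\beta$ are real and not all zero. Hence
\[
\widehat\chi(k)=\sum_{\ell\in\Z^2}e^{-|\ell|^2}\,\widehat\beta(k-\ell)^2>0 .
\qedhere
\]
\end{proof}

\subsection{Averaging along closed geodesics}

\begin{lmm}\label{lem:average}
If $\Phi$ is a $C^1$ map from $\T^2$ to a Hilbert space and $n\in\N$, then
\[
\Bigl\|\int_0^1\Phi(2\pi s,2\pi ns)\dd s-\int_{\T^2}\Phi(y)\dd y\Bigr\|
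\le\frac{2\pi}{n}\max_{\T^2}\|\partial_1\Phi\| .
\]
\end{lmm}

\begin{proof}
By periodicity and the shift $s\mapsto s+\tau/n$,
\begin{align*}
\int_{\T^2}\Phi(y)\dd y
&=\int_0^1\!\!\int_0^1\Phi(2\pi s,\,2\pi ns-2\pi\tau)\dd s\dd\tau\\
&=\int_0^1\!\!\int_0^1\Phi(2\pi s+2\pi\tau/n,\,2\pi ns)\dd s\dd\tau .
\end{align*}
The last integrand differs from $\Phi(2\pi s,2\pi ns)$ by at most
$2\pi n^{-1}\max\|\partial_1\Phi\|$.
\end{proof}

\section{Navier--Stokes driven by short impulses}\label{sec:NS}

Let $I=[a,b]$ and $m\in\N_0$. We call $v\in\X^m(I)$ a \emph{solution with force}
$F\in L^2(I;H^m)$ if, in the sense of distributions,
\begin{equation}\label{eq:projected}
\partial_t v-\nu\Delta v+P(v\cdot\nabla)v=PF .
\end{equation}
This is the Navier--Stokes system with the pressure eliminated. Forces with the
same projection have the same solutions.

\subsection{Moving frames}

The next lemma is the classical extended Galilean invariance.

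\begin{lmm}\label{lem:frame}
Let $u\in\X^m(I)$ be a solution with force $F$, and let $Y\in W^{2,2}(I;\R^2)$.
Then
\[
v(x,t)=u(x-Y(t),t)+Y'(t)
\]
is a solution in $\X^m(I)$ with force $F(x-Y(t),t)+Y''(t)$.
\end{lmm}

\begin{proof}
Translations act isometrically and strongly continuously on Sobolev spaces, so
$v\in\X^m(I)$. With $u$ and its derivatives evaluated at $(x-Y(t),t)$, we have
$\Delta v=\Delta u$ and
\[
\partial_t v=\partial_t u-(Y'\cdot\nabla)u+Y'',\qquad
(v\cdot\nabla)v=(u\cdot\nabla)u+(Y'\cdot\nabla)u .
\]
Here the chain rule is justified by applying it to each Fourier coefficient.
Since $P$ fixes $(Y'\cdot\nabla)u$ and $Y''$, the claim follows.
\end{proof}

\subsection{Well-posedness}

We use the following classical result, which the statement of
Theorem~\ref{thm:main} already presupposes; see \cite[Part I]{T} or
\cite[Section 2.1]{KS}.

\begin{lmm}\label{lem:wp}
For $m\in\N_0$, $v_a\in V^m$, and $F\in L^2(I;H^m)$, there is exactly one
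solution $v\in\X^m(I)$ with force $F$ and $v(a)=v_a$.
\end{lmm}

This is usually stated for data of zero average. The general case reduces to
that one by Lemma~\ref{lem:frame}, on taking for $-Y'(t)$ the spatial average of
$v_a+\int_a^tF(s)\dd s$.

\subsection{Large forces on short intervals}

\begin{lmm}\label{lem:impulse}
For $r\in\N_0$ and $\nu,M>0$, there are $\delta,C>0$ such that the following
holds. If $b-a\le\delta$ and $v\in\X^{r+2}([a,b])$ is a solution with force $F$
satisfying
\[
\|v(a)\|_{r+2}\le M,\qquad\int_a^b\|F(t)\|_{r+2}\dd t\le M,
\]
then
\[
\Bigl\|v(b)-v(a)-P\int_a^bF(t)\dd t\Bigr\|_r\le C\,(b-a).
\]
\end{lmm}

\begin{proof}
Set $m=r+2$. Since $m\ge2$, the Sobolev space of order $m$ is an algebra, so
$\|v\otimes v\|_m\le c_m\|v\|_m^2$. Also,
$(v\cdot\nabla)v=\nabla\cdot(v\otimes v)$. In particular, \eqref{eq:projected}
gives $\partial_tv\in L^2(I;V^{m-1})$. As $v\in L^2(I;V^{m+1})$, the function
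$\|v\|_m^2$ is absolutely continuous, and
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\|v\|_m^2
&=-2\nu\|\nabla v\|_m^2+2\langle v\otimes v,\nabla v\rangle_m
+2\langle F,v\rangle_m\\
&\le c\,\|v\|_m^4+2\|F\|_m\|v\|_m ,\qquad c=\frac{c_m^2}{2\nu}.
\end{align*}
Let $\delta=(81cM^2)^{-1}$. If $\|v\|_m$ reached the value $3M$ in $[a,b]$,
integration up to the first such time would give
\[
9M^2\le M^2+81cM^4\delta+6M^2=8M^2,
\]
which is false. Therefore $\|v\|_m\le3M$ on $[a,b]$, and \eqref{eq:projected}
yields
\[
\|\partial_tv-PF\|_r\le\nu\|v\|_m+\|v\otimes v\|_m\le3\nu M+9c_mM^2=:C .
\]
It remains to integrate over $[a,b]$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Take $\Lambda_1,\Lambda_2$, and $\chi$ from Lemmas~\ref{lem:cuts}
and~\ref{lem:bump}. Fix a nondecreasing $h\in C^\infty(\R;[0,1])$ with $h=0$ on
$(-\infty,-2/3]$ and $h=1$ on $[-1/3,\infty)$. These objects depend only on
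$\Omega$ and $\omega$. Now let the data of Theorem~\ref{thm:main} be given.

\paragraph{Step 1. Defining the control.}
Let $\overline u\in\X^r([0,T])$ solve \eqref{eq:NS} with $\xi=0$. Truncating the
Fourier series of $u_1-\overline u(T)$, we obtain a real divergence-free
trigonometric polynomial $W$ with
\begin{equation}\label{eq:W}
\|\overline u(T)+W-u_1\|_r<\varepsilon .
\end{equation}
The finite sum
\[
\rho(y)=\sum_{k\in\Z^2}\frac{\widehat W(k)}{\widehat\chi(k)}\,e^{ik\cdot y}
\]
is $\R^2$-valued, because $W$ and $\chi$ are real, and it satisfies
$\rho*\chi=W$. In other words, the smooth map
\begin{equation}\label{eq:Phi}
\Phi\colon\T^2\to H^{r+2},\quad\Phi(y)=\rho(y)\,\chi(\cdot-y),
\qquad\text{satisfies}\qquad\int_{\T^2}\Phi(y)\dd y=W .
\end{equation}
For an integer $n\ge2/T$, put
\[
h_n(t)=h(n(t-T)),\qquad Y_n(t)=2\pi h_n(t)\,(e_1+ne_2),
\]
and define
\begin{equation}\label{eq:control}
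\xi_n(x,t)=h_n'(t)\,\rho(Y_n(t))\,\chi(x)
-2\pi h_n''(t)\bigl(\Lambda_1(x)+n\Lambda_2(x)\bigr).
\end{equation}
Let $u^n\in\X^r([0,T])$ solve \eqref{eq:NS} with $\xi=\xi_n$. We will show that
\begin{equation}\label{eq:limit}
u^n(T)\longrightarrow\overline u(T)+W\quad\text{in }V^r\quad\text{as }n\to\infty .
\end{equation}

\paragraph{Step 2. Passing to the moving frame.}
Since $\overline u(t)\in V^{r+1}$ for almost all $t$, Lemma~\ref{lem:wp} shows
that $\overline u\in\X^{r+1}([T/4,T])$. Repeating this argument gives
$\overline u\in\X^{r+2}([T/2,T])$. The control vanishes up to the time
$t_n=T-1/n\ge T/2$. Thus $u^n(t_n)=\overline u(t_n)$, and
$u^n\in\X^{r+2}([t_n,T])$ by Lemma~\ref{lem:wp}.

By Lemma~\ref{lem:cuts}, the force $f+\xi_n$ has the same projection as
$f+h_n'\,\rho(Y_n)\chi-Y_n''$. According to Lemma~\ref{lem:frame}, the field
\[
v^n(x,t)=u^n(x-Y_n(t),t)+Y_n'(t)
\]
is therefore a solution in $\X^{r+2}([t_n,T])$ with force
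\[
F_n(t)=f(\cdot-Y_n(t),t)+h_n'(t)\,\Phi(Y_n(t)).
\]
At the times $t_n$ and $T$, we have $Y_n\in2\pi\Z^2$ and $Y_n'=0$. Consequently,
\begin{equation}\label{eq:ends}
v^n(t_n)=\overline u(t_n),\qquad v^n(T)=u^n(T).
\end{equation}

\paragraph{Step 3. Taking the limit.}
Since $h_n'\ge0$ and $\int_{t_n}^Th_n'\dd t=1$, we have the bounds
\begin{align*}
\|v^n(t_n)\|_{r+2}&\le\max_{[T/2,T]}\|\overline u\|_{r+2},\\
\int_{t_n}^T\|F_n\|_{r+2}\dd t
&\le\int_0^T\|f\|_{r+2}\dd t+\max_{\T^2}\|\Phi\|_{r+2},
\end{align*}
whose right-hand sides do not depend on $n$. Lemma~\ref{lem:impulse} and
\eqref{eq:ends} give, for all large $n$ and with $C$ independent of $n$,
\begin{equation}\label{eq:jump}
\Bigl\|u^n(T)-\overline u(t_n)-P\int_{t_n}^TF_n\dd t\Bigr\|_r\le\frac Cn .
\end{equation}
The substitution $s=h_n(t)$ shows that
\[
\int_{t_n}^TF_n\dd t=\int_{t_n}^Tf(\cdot-Y_n(t),t)\dd t
+\int_0^1\Phi(2\pi s,2\pi ns)\dd s .
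\]
The first term on the right has $H^r$ norm at most $\int_{t_n}^T\|f\|_r\dd t$,
which tends to zero. The second term tends to $W$ by Lemma~\ref{lem:average} and
\eqref{eq:Phi}. As $PW=W$ and $\overline u(t_n)\to\overline u(T)$ in $V^r$, the
estimate \eqref{eq:jump} implies \eqref{eq:limit}.

\paragraph{Step 4. Conclusion.}
By \eqref{eq:W} and \eqref{eq:limit}, we can fix $n$ with
$\|u^n(T)-u_1\|_r<\varepsilon$. To write $\xi_n$ in the form \eqref{eq:form},
choose once and for all $\zeta\in C_0^\infty((0,1))$ with $\zeta=1$ on
$[1/3,2/3]$, and set
\[
\vartheta_j(x,s)=\zeta(s)\chi(x)e_j,\qquad\vartheta_{N+2+j}=\Lambda_j,\qquad j=1,2 .
\]
The profiles $\vartheta_3,\dots,\vartheta_{N+2}$ are not needed. They may be
zero, or any fixed smooth fields obeying \eqref{eq:supports}. All profiles then
satisfy \eqref{eq:supports} and are independent of the data. Finally, take
$\sigma=n>T^{-1}$ and
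\begin{equation}\label{eq:gammas}
\begin{gathered}
\bigl(\gamma_1(t),\gamma_2(t)\bigr)=h_n'(t)\,\rho(Y_n(t)),\qquad
\gamma_3=\dots=\gamma_{N+2}=0,\\
\gamma_{N+3}(t)=-2\pi\sigma^2h''(\sigma(t-T)),\qquad
\gamma_{N+4}(t)=\sigma\,\gamma_{N+3}(t).
\end{gathered}
\end{equation}
These functions are smooth and vanish unless $\sigma(T-t)\in[1/3,2/3]$, in which
case $\zeta(\sigma(T-t))=1$. Hence the force \eqref{eq:form} equals $\xi_n$.
Since \eqref{eq:gammas} also gives $\gamma_{N+1},\dots,\gamma_{N+4}$ explicitly,
Theorem~\ref{thm:main} is proved. \qed

\end{document}
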